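\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examps}[thm]{Examples}
\numberwithin{equation}{section}

\newcommand{\tp}{\otimes}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Tensor powers and the PBW theorem]{Tensor powers of modules and the Poincar\'e--Birkhoff--Witt theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the noetherian commutative rings over which the Poincar\'e--Birkhoff--Witt theorem holds for every Lie algebra, assuming that the residue fields of characteristic 2 at maximal ideals are perfect. They are the rings which are of tame representation type at each maximal ideal of positive residue characteristic. This is an explicit condition on $R/\m^3$. The theorem thus extends from Dedekind rings to nodal curves and to integral group rings of cyclic groups of squarefree order. Over every wild local ring of residue characteristic $p$ there is a Lie algebra of class $p$ which embeds in no associative algebra. In degree 2 we find the rings over which $\Lambda^2_R(M)\to M\tp M$ is injective for all modules $M$.
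\end{abstract}
\maketitle

The purpose of this paper is to decide over which noetherian commutative rings $R$ the Poincar\'e--Birkhoff--Witt theorem holds for all Lie algebras, with no hypothesis on the underlying modules. The problem is already visible in degree 2. In their study of quadratic maps and of nilpotent groups of class 2 with coefficients in $R$, Gaudier and Hartl \cite{GH} compare the functors $\Sym^2_R$, $\Lambda^2_R$ and $\Gamma^2_R$, and find that maps which are injective over $\Z$ may acquire a kernel over other rings. For nilpotent objects the decisive map is $\Lambda^2_R(M)\to M\tp M$. It is injective iff every symmetric tensor comes from $\Gamma^2_R(M)$. Its injectivity over $\Z$ is the reason why quadratic maps in the sense of Passi \cite{Pa} separate the points of a group of class 2. The corresponding statement in all degrees is the Poincar\'e--Birkhoff--Witt theorem. Both its validity over $\Z$ and its failure over other rings play a role in recent work on dimension subgroups and subrings \cite{BM}, \cite{IMP}.

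The theorem was proved over principal ideal domains by Lazard \cite{La}, over Dedekind rings by Cartier \cite{Ca}, and over $\mathbb Q$-algebras by Cohn \cite{Co}. Higgins \cite{Hi} derived these results from the vanishing of an invariant of the underlying module. The arguments rest on division by integers or on decomposition into cyclic modules. On the other hand, Shirshov \cite{Sh}, Cartier and Cohn gave counterexamples over particular artinian rings; for related examples on divided powers see \cite{Lu}. To our knowledge the boundary between the two behaviours has not been located.

We show that it is the boundary between tame and wild representation type found by Drozd \cite{Dr} and by Klingler and Levy \cite{KL}. One case, involving an inseparable quadratic extension in characteristic 2, is left open; it is also the exceptional case of \cite{KL}. The result is stated in section \ref{sec:tame}. In section \ref{sec:B} we express the obstruction through the homology of symmetric groups acting on tensor powers. The main difficulty comes from the band modules over a node, whose generators are ordered cyclically instead of linearly. It is overcome by a combinatorial theorem on sums of periodic functions, proved in section \ref{sec:val} by means of a fixed point argument and applied in section \ref{sec:node}. Section \ref{sec:wild} contains the counterexamples. In section \ref{sec:end} we conclude, and also treat the quadratic case and all integrally closed domains, noetherian or not.

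\section{Tame rings}\label{sec:tame}

Coefficient rings are commutative with $1$, and Lie brackets are alternating. We call $R$ a \textit{PBW ring} if the canonical map $\Sym_R(L)\to\gr U_R(L)$ is bijective for every Lie $R$-algebra $L$.

\begin{defn}\label{df:tame}
Let $(R,\m,k)$ be a noetherian local ring, and let $Q$ be the kernel of $\Sym^2_k(\m/\m^2)\to\m^2/\m^3$. The ring $R$ is \textit{wild} if $\dim\m/\m^2\ge3$, or if $\dim\m/\m^2=2$ and $Q\subset kx^2$ for some nonzero $x\in\m/\m^2$. Otherwise it is \textit{tame}.
\end{defn}

In the second wild case, lifting $x$ to $\m$, the quotient $R/(x^2R+\m^3)$ is a \textit{Drozd ring}: its maximal ideal has generators $x,y$ and cube zero, $x^2=0$, and $xy,y^2$ are linearly independent over $k$. The terminology is justified by \cite{KL}, but we only use the definition just given.

\begin{thm}\label{th:main}
Let $R$ be a noetherian ring such that $R/\m$ is perfect for each maximal ideal $\m$ containing $2$. The following are equivalent:
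\begin{enumerate}
\item $R$ is a PBW ring;
\item every Lie $R$-algebra embeds in an associative $R$-algebra;
\item $R_\m$ is tame for each maximal ideal $\m$ such that $R/\m$ has positive characteristic.
\end{enumerate}
If $R_\m$ is wild and $R/\m$ is any field of characteristic $p>0$, then {\rm(2)} fails for a nilpotent Lie algebra of class $p$ and of finite length.
\end{thm}

\begin{examps}
\begin{enumerate}
\item The ring $\Z[t]$ is not a PBW ring, and fails to be one at every prime.
\item A reduced affine curve over a perfect field of positive characteristic has a PBW coordinate ring iff all its singularities are ordinary double points.
\item The order $\Z[\sqrt{-3}]$ is a PBW ring, and $\Z[2\sqrt{-1}]$ is not.
\item The integral group ring of a finite abelian group is a PBW ring iff the order of the group is squarefree.
\end{enumerate}
\end{examps}

By a \textit{node} we mean a ring $S/(xy)$, where $S$ is a complete regular local ring of dimension 2 with maximal ideal $(x,y)$. It is the fibre product of the discrete valuation rings $S/(x)$ and $S/(y)$ over their residue field. By Cohen's structure theorem, a complete noetherian local ring whose maximal ideal has generators $x,y$ with $xy=0$ is a quotient of a node.

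\begin{lem}\label{lm:tame}
Let $(R,\m,k)$ be tame, with $k$ perfect if its characteristic is $2$. Then one of the following holds:
\begin{enumerate}
\item some faithfully flat $R$-algebra is a quotient of a node;
\item $R$ is artinian and self-injective with socle $\m^2$, and $R/\m^2$ is a quotient of a node.
\end{enumerate}
\end{lem}

\begin{proof}
If $\m$ is principal the completion of $R$ satisfies (1). Let $\dim\m/\m^2=2$, and suppose that $Q$ contains a form of nonzero discriminant. After completion and an \'etale extension of degree at most 2 we find generators $x,y$ of $\m$ with $xy\in\m^3$. If $xy\in\m^{i+1}$ with $i\ge2$, write $xy=xb+ya$ with $a,b\in\m^i$. Then $(x-a)(y-b)=ab\in\m^{i+2}$. In the limit $xy=0$, whence (1).

Suppose that all forms in $Q$ have discriminant zero. In characteristic different from 2 they are then multiples of a single square, and $R$ is wild. In characteristic 2 they have the shape $ax^2+by^2$, so each of them is a square. Tameness then forces $Q=kx^2+ky^2$. Thus $\m^3\subset\m^4$, so $\m^3=0$, and the socle of $R$ is the simple module $\m^2=xyR$. This gives (2).
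\end{proof}

\section{The modules $B_n(M,N)$}\label{sec:B}

Let $M$ and $N$ be $R$-modules. The symmetric group $S_n$ acts on $M^{\tp n}\tp N$ by permuting the first $n$ factors. If a pure tensor $w$ has equal entries in the two places exchanged by a transposition $\tau$, then $[\tau]\tp w$ is a cycle of the bar complex. We call its homology class \textit{diagonal}.

\begin{defn}
$B_n(M,N)$ is the quotient of $H_1(S_n;M^{\tp n}\tp N)$ by the submodule generated by the diagonal classes.
\end{defn}

The following is a homological form of the criterion of Higgins \cite{Hi}.

\begin{prop}\label{pr:crit}
Let $L$ be a Lie $R$-algebra with $B_n(L,R)=0$ for all $n\ge2$. Then $\Sym_R(L)\to\gr U_R(L)$ is bijective.
\end{prop}

\begin{proof}
Let $U_n$ be the quotient of $\bigoplus_{i\le n}L^{\tp i}$ by the elements $v(ab-ba-[a,b])w$ in which $vabw$ has degree at most $n$. Then $U_R(L)=\varinjlim U_n$, and $U_{n-1}\to U_n$ has cokernel $\Sym^n_R(L)$. We must show that this map is injective for $n\ge2$.

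Let the transposition $(i,i+1)$ act on $U_{n-1}\oplus L^{\tp n}$, trivially on $U_{n-1}$ and by
\[
vabw\longmapsto vbaw+v[a,b]w,\qquad v\in L^{\tp(i-1)},
\]
on $L^{\tp n}$. These operators are involutions. Two of them with disjoint supports commute by the defining relations of $U_{n-1}$. The two sides of the braid relation, applied to $abc$, differ by $[[a,b],c]+[b,[a,c]]+[[b,c],a]=0$. So we get an action of $S_n$, whose module of coinvariants is $U_n$. The kernel of $U_{n-1}\to U_n$ is therefore the image of the connecting map $H_1(S_n;L^{\tp n})\to U_{n-1}$. By conjugation every diagonal class is represented by some $[(1,2)]\tp aaw$, and this is sent to $\pm[a,a]w=0$.
\end{proof}

\begin{lem}\label{lm:formal}
\begin{enumerate}
\item $B_n$ commutes with filtered colimits and with flat extension of scalars.
\item $B_n(M,N)=0$ if $n!$ is invertible in $R$ or if $M$ is cyclic.
\item If $B_a(M,M'^{\tp b}\tp N)$ and $B_b(M',\Sym^a_R(M)\tp N)$ vanish whenever $a+b=n$, then $B_n(M\oplus M',N)=0$.
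\item Let $(R,\m)$ be noetherian and local, and $M$ finitely generated. If $B_n(M/\m^iM,R/\m^i)=0$ for all $i$, then $B_n(M,R)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Homology commutes with both operations. So does the submodule of diagonal classes, because $[\tau]\tp(w+\tau w)$ is a boundary, so that the class of $[(1,2)]\tp a\tp a\tp w$ is additive in $a$.

(2) In the first case the homology vanishes. In the second the action is trivial, and $S_n$ is generated by transpositions.

(3) The module $(M\oplus M')^{\tp n}\tp N$ is the sum of the modules induced from the $S_a\times S_b$-modules $X=M^{\tp a}\tp M'^{\tp b}\tp N$. Apply Shapiro's lemma and the exact sequence
\[
H_1(S_a;X)\to H_1(S_a\times S_b;X)\to H_1(S_b;X_{S_a}),
\]
noting that the diagonal classes on the right lift to diagonal classes.

(4) Put $X=M^{\tp n}$. As diagonal classes lift, $H_1(S_n;X)$ is generated by the diagonal classes and the kernel of its map to $H_1(S_n;X/\m^iX)$. By the Artin--Rees lemma this kernel lies in $\m H_1(S_n;X)$ for large $i$. Nakayama's lemma concludes the proof.
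\end{proof}

\section{Valleys}\label{sec:val}

This section is purely combinatorial. We fix $q\ge3$ and periodic functions $\lambda_1,\dots,\lambda_q:\Z\to\Z$, each with a chosen period. We regard $\lambda_j(a)$ as the \textit{label} of the edge $[a,a+1]$ on the $j$-th of $q$ copies of the real line. The elements of $\Z^q$ are called \textit{states}, and $\eps_1,\dots,\eps_q$ is the standard basis.

\begin{defn}
For $j\ne l$, the \textit{move} from the state $u$ to $u+\eps_j-\eps_l$ has \textit{cost} $\lambda_j(u_j)-\lambda_l(u_l-1)$. It is \textit{free} if its cost is zero; the reverse move is then free as well. A \textit{valley} is an equivalence class of states under free moves from which no move of negative cost starts.
\end{defn}

Let $H$ be the largest of all labels. An edge with label $H$ is a \textit{peak}.

\begin{thm}\label{th:valley}
Suppose that no two peaks are adjacent. Let $Z$ be a valley on which every coordinate is unbounded. Then $u_1-\theta u_2$ is unbounded on $Z$ for every real $\theta>0$.
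\end{thm}

The hypotheses of the theorem are in force for the rest of the section.

\subsection{Junctions and passages}

Let $t=(t_1,\dots,t_q)$ consist of one peak on each line. We write $(t,j)$ for the state whose $j$-th coordinate is the right end of $t_j$, and whose $m$-th coordinate is the left end of $t_m$ for $m\ne j$. Suppose that the $j$-th coordinate of a state of $Z$ is the right end of a peak. Since no move has negative cost, this state is of the form $(t,j)$. Then all the states $(t,m)$ lie in $Z$. We call $t$ a \textit{junction} and these states \textit{junction states}. Junctions exist because the coordinates are unbounded. In particular every line has peaks.

The closed intervals between consecutive peaks are the \textit{segments}. A \textit{cell} is a class of states of $Z$ under the free moves which cross no peak. It lies in a product of segments. The remaining free moves are those between two states of the same junction.

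Write $e^+$ and $e^-$ for the peaks following and preceding a peak $e$. Let $t+\eps_j-\eps_l$ be obtained from $t$ by replacing $t_j$ with $t_j^+$ and $t_l$ with $t_l^-$. Any other junction state in the cell of $(t,j)$ has the form $(t+\eps_j-\eps_l,l)$ with $l\ne j$. If this state does lie in that cell, we say that $(t;j,l)$ is a \textit{passage}, starting at $(t,j)$. Its \textit{reverse} $(t+\eps_j-\eps_l;l,j)$ is then a passage too.

The \textit{type} of a peak is its class modulo the period of its line. Any two junctions are linked by a sequence of passages, and each $t_j$ takes infinitely many values. Hence every junction $t$ has a passage $(t;j,l)$, and every type is the type of $t_j$ for some passage $(t;j,l)$.

We define a directed graph on the finite set of types. A passage $(t;j,l)$ and an index $m\ne j$ give an \textit{arrow} from the type of $t_j$ to that of $t_m$. The arrow is \textit{direct} if $m=l$, and \textit{lateral} otherwise.

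\subsection{The exchange lemma}

We use Browder's theorem \cite{Br}: if $\Delta$ is a simplex and $\Phi:[0,1]\times\Delta\to\Delta$ is continuous, then the set of $(s,\sigma)$ with $\Phi(s,\sigma)=\sigma$ has a connected subset which meets both $s=0$ and $s=1$.

\begin{lem}\label{lm:exch}
Consider a closed path of arrows indexed by $r\in\Z/N$, the $r$-th arrow being given by the passage $(t^r;j_r,l_r)$ and the index $j_{r+1}$. There is a nonempty set $E\subset\Z/N$ such that for $r\in E$:
\begin{enumerate}
\item if the $r$-th arrow is lateral, then $r+1\in E$ and $(t^r;j_{r+1},l_r)$ is a passage;
\item if it is direct, then $r+2\in E$ and $(t^{r+1};j_{r+2},j_{r+1})$ is a passage.
\end{enumerate}
In particular, if $r+1\notin E$, then $r\in E$ and the $r$-th arrow is direct.
\end{lem}

\begin{proof}
The idea is to run through the $N$ passages simultaneously and to redistribute their coordinates.

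\textit{Step 1: a continuous model.} Let $f_j$ be a continuous function with slope $\lambda_j(a)$ on $[a,a+1]$. Put $F(u)=\sum_jf_j(u_j)$, normalized so as to vanish on $Z$. The valley lies in a hyperplane $\Pi$ of $\mathbb R^q$ on which $\sum u_j$ is constant. The faces of the unit cubes cut $\Pi$ into polytopes, whose vertices are states and whose edges are moves. The function $F$ is affine on each of them. Let $Y$ be the union of the polytopes with all vertices in $Z$.

If a polytope has a vertex in $Z$, then $F$ decreases along no edge at that vertex, so $F\ge0$ on the polytope. Its zero set is a face whose vertices are linked by free moves, and hence lies in $Y$. Thus
\begin{equation}\label{eq:locmin}
F>0\ \text{ on }\ U\setminus Y\ \text{ for some neighbourhood $U$ of $Y$ in $\Pi$}.
\end{equation}

We record two further facts. Let $h_j(a)$ be the signed total length of the peaks between $0$ and $a$ on the $j$-th line. Then $h(u)=\sum_jh_j(u_j)$ is invariant under free moves, hence constant on $Y$. Next, suppose that a point of $Y$ has a coordinate in the interior of a peak. Since $F$ is constant on the smallest polytope containing the point, all its non-integral coordinates lie in peaks. So the point lies in the simplex spanned by the states of one junction.

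\textit{Step 2: redistribution.} Choose a path $P_r:[0,1]\to Y$ which starts at $(t^r,j_r)$, runs by moves inside the cell to $(t^r+\eps_{j_r}-\eps_{l_r},l_r)$, and then goes on by $\frac13(\eps_{j_r}-\eps_{l_r})$. The $j_r$-th coordinate of $P_r(\tau_r)-P_r(0)$ is some $\alpha_r\ge0$, and all the others are $\le0$. Denote the $j_{r+1}$-th one by $-\beta_r$. Thus $0\le\beta_r\le\alpha_r$.

For $\tau\in[0,1]^N$ let $Q_r(\tau)$ be the point obtained from the state $(t^r,j_{r+1})$ by adding $\alpha_{r+1}$ to its $j_{r+1}$-th coordinate, $-\beta_{r-1}$ to its $j_r$-th coordinate, and the corresponding coordinates of $P_r(\tau_r)-P_r(0)$ to the others. Each displacement of a coordinate occurs once among the $P_r$ and once among the $Q_r$, starting from the same end of peaks of the same type. Hence
\begin{equation}\label{eq:sum}
\sum_rF(Q_r(\tau))=\sum_rF(P_r(\tau_r))=0 .
\end{equation}
Put $w_r=\alpha_r+\beta_{r-1}$. The displacements defining $Q_r$ have sum $w_{r+1}-w_r$. So all $Q_r(\tau)$ lie in $\Pi$ when all $w_r$ are equal.

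\textit{Step 3: synchronization.} If $\tau_r=0$, then $w_r=\beta_{r-1}\le\alpha_{r-1}\le w_{r-1}$. So for $\tau\ne0$ the maximum of the $w_r$ is attained at an index with $\tau_r>0$. For $s\in[0,1]$ and $\sigma$ in the standard simplex $\Delta\subset\mathbb R^N$ put
\[
\tau=\frac{s\,\sigma}{\max_i\sigma_i},\qquad g_r=\max_iw_i-w_r,\qquad
\Phi(s,\sigma)=\frac{\sigma+g}{1+\sum_ig_i}.
\]
At a fixed point we have $g=(\sum_ig_i)\sigma$. As $g_r=0$ for some $r$ with $\sigma_r>0$, this gives $g=0$. By Browder's theorem there is a connected set $C\subset[0,1]^N$ on which all $w_r$ are equal, and which contains $0$ and a point $\tau^*$ with a coordinate equal to $1$.

The set of $\tau\in C$ for which all $Q_r(\tau)$ lie in $Y$ is closed and contains $0$. It is open in $C$ by \eqref{eq:locmin} and \eqref{eq:sum}. So it is the whole of $C$.

\textit{Step 4: the end point.} Let $\eta_r\in[0,\frac13]$ be the distance by which $P_r(\tau_r^*)$ has entered the two peaks at the end of its path. Put $E=\{r\mid\eta_r>0\}$, a nonempty set. The equality $h(Q_r(\tau^*))=h(Q_r(0))$ reads
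\[
\eta_{r+1}=\eta'_r+\eta''_{r-1},
\]
where $(\eta'_r,\eta''_r)$ is $(\eta_r,0)$ for a lateral arrow and $(0,\eta_r)$ for a direct one. This gives the assertions $r+1\in E$ and $r+2\in E$. Moreover, in case (1) the $l_r$-th coordinate of $Q_r(\tau^*)$ has entered the peak to the left of its segment. In case (2) the same is true of the $j_{r+1}$-th coordinate of $Q_{r+1}(\tau^*)$.

It remains to see that $(t^r;j_{r+1},l)$ is a passage whenever this happens to the $l$-th coordinate of $Q_r(\tau^*)$. Let $K$ be the product of segments containing $Q_r(0)$, and $\pi$ the nearest point projection onto $K$. A point of $Q_r(C)$ outside $K$ lies in the simplex of a junction $t'$. Its coordinates are within $\frac13$ of their segments, and only one of them can lie to the right of its segment. Hence exactly one of its barycentric coordinates is $\ge\frac23$, and $\pi$ sends it to the corresponding state of $t'$. So $\pi Q_r(C)$ is a connected subset of $Y\cap K$, joining $(t^r,j_{r+1})$ to a junction state $(t',l)$. As $Y\cap K$ is a union of polytopes with vertices in $Z$, these two states lie in the same cell.
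\end{proof}

Let $\mathcal A$ be the set of peaks whose type is the target of a lateral arrow. Let $\mathcal B$ be the set of peaks having the type of $t_l$ for some passage $(t;j,l)$ with $t_j\in\mathcal A$.

\begin{lem}\label{lm:AB}
Suppose that the graph of arrows is strongly connected.
\begin{enumerate}
\item Every peak lies in $\mathcal A\cup\mathcal B$.
\item If $t$ is a junction with $t_m\in\mathcal B$, then $(t;j,m)$ is a passage and $t_j\in\mathcal A$, for every $j\ne m$.
\end{enumerate}
\end{lem}

\begin{proof}
Every path of arrows extends to a closed one, to which lemma \ref{lm:exch} applies.

(1) Let $e\notin\mathcal A$. Choose a passage $(t;j,l)$ with $t_j$ of the type of $e$, and $m\ne j,l$. Put the resulting lateral arrow in position $r+1$ of a closed path. If $r+1\in E$, then $(t;m,l)$ is a passage, which gives a lateral arrow to the type of $e$. This is excluded. So $r\in E$, the $r$-th arrow is direct, and $(t;m,j)$ is a passage. Since $t_m\in\mathcal A$ we get $e\in\mathcal B$.

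(2) An arrow which follows a lateral one always has its index in $E$. We draw two consequences.

(a) If $(t;i,l)$ is a passage with $t_i\in\mathcal A$, then $(t;j,l)$ is a passage for all $j\ne l$. For $j\ne i$, use a lateral arrow to the type of $t_i$, followed by the arrow given by $(t;i,l)$ and $j$.

(b) If $t_m\in\mathcal B$ and some passage starts at $(t,m)$, then $(t;j,m)$ is a passage for all $j\ne m$. Indeed, by the definition of $\mathcal B$ there is a lateral arrow followed by a direct arrow to the type of $t_m$. Continue with the arrow given by the passage at $(t,m)$ and by $j$, and apply \ref{lm:exch}(2).

Now let $t_m\in\mathcal B$ and choose a passage $(t;i,l)$. If $i=m$, apply (b). Let $i\ne m$. If $t_i\in\mathcal A$ and $l=m$, apply (a). If $t_i\in\mathcal A$ and $l\ne m$, then $(t;m,l)$ is a passage by (a), and (b) applies. If $t_i\in\mathcal B$, then $(t;m,i)$ is a passage by (b), and (b) applies again. So all $(t;j,m)$ are passages. Since $q\ge3$, they provide a lateral arrow to the type of each $t_j$ with $j\ne m$.
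\end{proof}

\subsection{Proof of theorem \ref{th:valley}}

Take a counterexample with the least number of types of peaks.

\textit{The graph of arrows is strongly connected.} Otherwise there is a nonempty proper set $\Sigma$ of types which no arrow leaves. Give the label $H+1$ to the peaks with type in $\Sigma$. The only moves from $Z$ whose cost can change sign, or become or cease to be zero, are those between the states of a junction $t$ having some types in $\Sigma$ and some outside. If $t_j$ has its type in $\Sigma$ for such a junction, no passage starts at $(t,j)$. So the cell of $(t,j)$ contains no other junction state. Remove all these cells from $Z$. What remains is a valley for the new labels, and every state of $Z$ is at bounded distance from it. This is a smaller counterexample.

So lemma \ref{lm:AB} applies. Call a passage $(t;j,l)$ \textit{short} if $t_j\in\mathcal A$. By \ref{lm:AB}(2) this is equivalent to $t_l\in\mathcal B$.

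\textit{The reverse of a short passage is short.} Otherwise there are a junction $t$ and an index $l$ with
\begin{equation}\label{eq:mixed}
t_l\in\mathcal B,\qquad t_l^-\notin\mathcal A .
\end{equation}
Let $m\ne l$. By lemma \ref{lm:AB}, $t'=t+\eps_m-\eps_l$ is a junction and $t'_l\in\mathcal B$. Choose $i\ne l,m$. The reverse of the passage $(t;i,l)$ is not short, so $t_i^+\notin\mathcal B$. As $t'_i=t_i$, the reverse of the passage $(t';i,l)$ is not short either. So $t'$ satisfies \eqref{eq:mixed}. By iteration, $t+a(\eps_m-\eps_l)$ is a junction for all $a\ge0$. Take $m=2$ if $l=1$, and $m=1$ otherwise. Then $u_1-\theta u_2$ is unbounded, a contradiction.

It follows that $e\in\mathcal A$ iff $e^+\in\mathcal B$, for every peak $e$. We call the segment between $e$ and $e^+$ short in this case, and long otherwise. If all segments are short, then $(t;1,2)$ is a passage for every junction $t$, and again $u_1-\theta u_2$ is unbounded. So there is a junction $t$ with some $t_j\notin\mathcal A$. By \ref{lm:AB}(2), for any such junction no other $t_m$ lies in $\mathcal B$. Hence every line has long segments. They cut it into finite \textit{clusters}, consisting of peaks and short segments. The \textit{size} of a cluster is its number of short segments. It is positive by \ref{lm:AB}(1).

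\textit{Contraction of the clusters.} Call a cell long if all its $q$ segments are long. By what we have just seen, the cell of $(t,j)$ is long iff $t_j\notin\mathcal A$. Passages in the other cells are short.

Consider a class of junctions under short passages. Each $t_j$ stays in a fixed cluster, of size $n_j$ say. Let $c_j$ be the number of short segments of this cluster to the left of $t_j$. Then $d=\sum c_j$ is constant on the class. By \ref{lm:AB}(2), whenever $c_m>0$ we can decrease $c_m$ by one and increase any other $c_j$ by one. Thus $d\le n_j$ for all $j$. Moreover, the junction states of the class which lie in long cells correspond to the indices $j$ with $n_j=d$. In such a state the $j$-th coordinate is at the right end of its cluster, and the others are at the left ends of theirs.

Now replace each cluster of size $n$ by a single edge with label $H+n$. Let $Z'$ be the set of states of long cells, viewed on the new lines. The moves which cross no new edge are unchanged, and those which cross one only in the forward direction have positive cost. A move can cross a new edge backwards only from one of the junction states just described. Its cost is then $n_m-d\ge0$ for some $m$. If the cost is zero, the move leads to another junction state of the same class lying in a long cell, and all these states are reached in this way. So $Z'$ is a valley.

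Every state of $Z$ is at bounded distance from a long cell. Each new coordinate differs by a bounded amount from a positive multiple of the old one. The new edges are not adjacent, and there are fewer of them in a period than there were peaks. So $Z'$ is a smaller counterexample. \qed

\section{Modules over a node}\label{sec:node}

In this section $R=S/(xy)$ is a node with residue field $k$. Consider a module generated by symbols $e_iv$, where $i\in\Z$ and $v$ lies in a free module $V$, which are linear in $v$ and subject to the relations
\begin{equation}\label{eq:chain}
x^{s_i}e_iv=y^{t_i}e_{i+1}v,\qquad s_i,t_i\ge1,
\end{equation}
and to one of the following conditions.
\begin{itemize}
\item For a \textit{string}, $V=R$ and $e_i=0$ unless $1\le i\le\ell$.
\item For a \textit{band}, the $s_i$ and $t_i$ have period $\ell$, $V$ has finite rank, and $e_{i+\ell}v=e_i\varphi v$. Here $\varphi$ is an automorphism of $V$ for which $V\tp k$ is a cyclic $k[\varphi]$-module.
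\end{itemize}
We use the following classical result: \textit{every $R$-module of finite length is a direct sum of strings and bands.} It is due to Gelfand and Ponomarev \cite{GP} for $k[[x,y]]/(xy)$. For fibre products of discrete valuation rings see \cite{NR}, \cite{Le} and part II of \cite{KL}. The graph in the next proof is analogous to those which describe maps between strings and bands \cite{Kr}.

\begin{thm}\label{th:node}
$B_n(M,N)=0$ for all $n$ and all $R$-modules $M,N$ of finite length.
\end{thm}

\begin{proof}
By lemma \ref{lm:formal}(3) and additivity in $N$, we may assume that each of $M,N$ is a string or a band, and that $n\ge2$. Put $q=n+1$ and $X=M^{\tp n}\tp N$. Let $W$ be the tensor product of the $q$ modules $V$, and $\bar W=W\tp k$. The module $X$ is generated by symbols $e_Iw$, where $w\in W$ and $I=(i_1,\dots,i_q)$, with $1\le i_j\le\ell$ in the places occupied by strings. Put
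\[
s(I)=\min_js_{i_j},\qquad t(I)=\min_jt_{i_j-1},
\]
using the exponents of $N$ in the last place.

The multiples of the relations \eqref{eq:chain} by $x$ and $y$ say that $e_Iw$ is killed by $x^{s(I)+1}$ and $y^{t(I)+1}$. Once this is imposed, the relations themselves become $k$-linear relations among the elements $x^{s(I)}e_Iw$ and $y^{t(I)}e_Iw$. Let $X'\subset X$ be the span of these elements. Then $X/X'$ is a direct sum of cyclic modules indexed by the words in the generators of $M$ and $N$, and $S_n$ permutes these words. The stabilizer of a word is generated by transpositions. So $H_1(S_n;X/X')$ is generated by images of diagonal classes. It remains to show that $H_1(S_n;X')$ is generated by classes which are diagonal in $X$.

Form a graph with vertices $(x,I)$ and $(y,I)$, standing for $x^{s(I)}e_I$ and $y^{t(I)}e_I$. A relation \eqref{eq:chain} in place $j$ is trivial, or kills a vertex, or identifies $(x,I)$ with $(y,I+\eps_j)$. In the last case we draw an edge. Call a connected component \textit{live} if none of its vertices is killed. On a component, $\sum_ji_j$ takes at most two values.

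Let $T$ be the group of translations by periods in the places occupied by bands, and $G=T\rtimes S_n$. This group acts on the graph. It also acts on $\bar W$, a translation by one period acting through $\varphi^{-1}$ in its place. By construction $X'$ is the module of $T$-coinvariants of the direct sum of one copy of $\bar W$ for each live component. So $X'$ is a direct sum of modules induced from the $G_Z/T_Z$-modules $\bar W_{T_Z}$. Here $Z$ is a live component, $G_Z$ is its stabilizer, and $T_Z=G_Z\cap T$. By Shapiro's lemma it suffices to consider $H_1(G_Z/T_Z;\bar W_{T_Z})$.

Let $G_0\subset G$ be generated by the reflections in the hyperplanes $i_j-i_l=c$ with $j<l\le n$, where $c\in\ell\Z$ if $M$ is a band and $c=0$ if $M$ is a string. Such a reflection lies in $G_Z$ as soon as its mirror contains a vertex of $Z$.

\textit{Case 1: all differences $i_j-i_l$ with $j,l\le n$ are bounded on $Z$.} We claim that $Z$ is finite. If not, all $q$ coordinates are unbounded, so $M$ and $N$ are bands. On each of $q$ lines give the edge $[2i,2i+1]$ the label $s_i$, and $[2i+1,2i+2]$ the label $-t_i$. Attach the state $2I+\eps_j$ to the relation between $e_I$ and $e_{I+\eps_j}$. The moves from this state have costs $s_{i_l}-s_{i_j}$ or $t_{i_l-1}-t_{i_j}$ if they change the $j$-th coordinate, and positive cost otherwise. So no move has negative cost iff the relation is an edge of the graph. In that case the free moves lead to the other relations involving its two ends. Thus the edges of $Z$ form a valley, and it contradicts theorem \ref{th:valley} with $\theta=1$.

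So $Z$ is finite, $T_Z=0$ and $G_Z\subset G_0$. Let $g\in G_Z$, and let $C$ be a closed chamber of $G_0$ containing a vertex of $Z$. Adjacent vertices lie in a common closed chamber. So $C$ and $gC$ are linked by a sequence of chambers, consecutive ones sharing a vertex of $Z$. Two such chambers differ by a product of reflections fixing that vertex. Since $G_0$ acts simply transitively on chambers, $G_Z$ is generated by reflections.

After a translation of $Z$, the finite reflection group $G_Z$ becomes a Young subgroup of $S_n$. It permutes the basis words of $\bar W$. Hence $H_1(G_Z;\bar W)$ is generated by classes $[\tau]\tp w$, where $\tau\in G_Z$ is a transposition fixing the word $w$. As $Z$ is connected and stable under $\tau$, it has a vertex fixed by $\tau$. Representing $w$ at this vertex shows that the class is diagonal.

\textit{Case 2: some difference, say $i_1-i_2$, is unbounded on $Z$.} Then $M$ is a band and $Z$ meets two consecutive parallel mirrors. So $T_Z$ contains $\ell(\eps_1-\eps_2)$. It follows that every $i_1-i_l$ with $2\le l\le n$ takes all integer values on $Z$. Hence $G_0\subset G_Z$ and $G_Z/T_Z=S_n$.

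On $\bar W_{T_Z}$ the operators $\varphi$ in the first $n$ places coincide. If $v$ generates the $k[\varphi]$-module $V\tp k$ of $M$, then $\bar W_{T_Z}$ is spanned by the tensors
\[
\varphi^av\tp\varphi^av\tp v\tp\dots\tp v\tp v',\qquad
\varphi^{a+1}v\tp\varphi^av\tp v\tp\dots\tp v\tp v' ,
\]
with $v'$ in the last factor of $\bar W$, and $S_n$ acts trivially on it. So its first homology is generated by the classes $[(1,2)]\tp w$, with $w$ one of these tensors. Represent $w$ at a vertex with $i_2=i_1$ in the first case, and with $i_2=i_1+\ell$ in the second. The resulting element of $X$ has equal entries in the first two places, so the class is diagonal.
\end{proof}

\section{Lie powers over wild rings}\label{sec:wild}

Let $p$ be a prime. Denote by $\Lie^p_R(M)$ the component of degree $p$ of the free Lie $R$-algebra on a module $M$. Let $\Lie(p)$ be the multilinear part of the free Lie ring on $a_1,\dots,a_p$; it is free of rank $(p-1)!$. If $M=F/K$ with $F$ free, then $\Lie^p_R(M)$ is the quotient of $\Lie^p_R(F)$ by the span of the elements $\xi(\kappa,f_2,\dots,f_p)$, where $\xi\in\Lie(p)$, $\kappa\in K$ and $f_i\in F$. We shall construct modules for which the canonical map
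\begin{equation}\label{eq:iota}
\Lie^p_R(M)\longrightarrow M^{\tp p}
\end{equation}
is not injective. The free nilpotent Lie algebra of class $p$ on such a module embeds in no associative algebra. We first obtain the same phenomenon with quadratic relations in place of linear ones.

\begin{lem}\label{lm:quad}
There are a free abelian group $P$ of finite rank, elements $\delta_d,\omega_d\in P$ for $1\le d\le 2h$, an element $z\in\Lie^p_\Z(P)$ and a linear form $\mu:\Lie^p_\Z(P)\to\Z$ with the following properties, where $\rho_i=\delta_{2i}\tp\omega_{2i-1}-\omega_{2i}\tp\delta_{2i-1}$:
\begin{enumerate}
\item $\mu(z)$ is prime to $p$;
\item in $P^{\tp p}$, the element $z$ is congruent modulo $p$ to a sum of tensors obtained from tensors $\rho_i\tp v_3\tp\dots\tp v_p$ by permuting the factors;
\item $\mu$ vanishes on $\xi(\rho_i,v_3,\dots,v_p)$ and on $\xi(\delta_{2i},\omega_{2i},v_3,\dots,v_p)$, for all $\xi\in\Lie(p)$ and $v_j\in P$.
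\end{enumerate}
In {\rm(3)}, $\rho_i$ fills the first two arguments of $\xi$.
\end{lem}

\begin{proof}
Let $D=\Hom(\Lie(p),\Z)$, with the action of $S_p$ by renaming of the variables. Let $P$ be the sum over $j=1,\dots,p$ of $\Z a_j$ and of a copy of $D$, whose elements we write $a_j^\phi$. We say that $a_j$ and $a_j^\phi$ have the name $j$, and that $a_j^\phi$ is marked. The component of $\Lie^p_\Z(P)$ in which each name occurs once and exactly one letter is marked is a sum of $p$ copies of $\Lie(p)\tp D$. Let $\mu$ be the evaluation map on each copy, and zero on the other components.

Let the $\rho_i$ be the tensors
\[
a_j^\phi\tp a_l-a_j\tp a_l^\phi,\qquad a_j^\phi\tp a_l-a_l^{\tau\phi}\tp a_j ,
\]
where $j\ne l$, $\tau=(j,l)$, and $\phi$ runs through a basis of $D$. The first part of (3) holds because evaluation is $S_p$-invariant. The second holds because $\delta_{2i}$ and $\omega_{2i}$ have the same name or are both marked.

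Put $z=\sum_b\xi_b(a_1^{\phi_b},a_2,\dots,a_p)$, for dual bases $(\xi_b)$ of $\Lie(p)$ and $(\phi_b)$ of $D$. Then $\mu(z)=(p-1)!$. As a tensor, $z$ is the sum of the $p!$ multilinear words $w$, the letter $a_1$ of $w$ being marked by the form $\phi_w$ which takes the coefficient of $w$. The relations of the first kind move the mark. Those of the second kind identify $w$ marked by $\phi_w$ with $\tau w$ marked by $\tau\phi_w=\phi_{\tau w}$. So the $p!$ terms are all congruent, whence (2).
\end{proof}

\begin{prop}\label{pr:drozd}
Let $R$ be a Drozd ring of residue characteristic $p$. Then \eqref{eq:iota} is not injective for some finitely generated module $M$.
\end{prop}

\begin{proof}
We use the data of lemma \ref{lm:quad}. Let $d\mapsto d^*$ be the involution exchanging $2i-1$ and $2i$. Let $F$ be the direct sum of $P$, of a second copy of $P$ with elements $v'$, and of the free abelian group on symbols $c_{d,i}$ for $0\le i\le d$ and $r_{d,i}$ for $1\le i\le d^*$. Write $c_d=c_{d,0}$ and $r_{d,d^*+1}=0$. Let $M$ be the quotient of $R\tp_\Z F$ by the relations
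\begin{align}
xy\,v&=y^2v' &&(v\in P),\label{r1}\\
xy\,c_d&=xy\,\omega'_d,\label{r2}\\
x\,c_{d,i}&=y\,c_{d,i+1} &&(0\le i<d),\label{r3}\\
x\,r_{d,1}&=xy\,\delta_d-y^2c_d,\label{r4}\\
y\,r_{d,i}&=x\,r_{d,i+1} &&(1\le i\le d^*).\label{r5}
\end{align}
Write $z$ as a sum of Lie monomials and put a prime on one letter in each of them. Call the result $z'$. We show that $xy\,z'$ is a nonzero element of the kernel of \eqref{eq:iota}.

\textit{It vanishes in $M^{\tp p}$.} By \eqref{r1} we have $xy\,v'\tp w=y^2v'\tp w'=xy\,v\tp w'$. So the map $P^{\tp p}\to M^{\tp p}$ which puts a prime on one factor and multiplies by $xy$ does not depend on the factor chosen. It is killed by $p$. Put $f=d^*$. By \eqref{r3} and \eqref{r5},
\[
x\,r_{d,1}\tp c_{f,0}=y\,r_{d,1}\tp c_{f,1}=x\,r_{d,2}\tp c_{f,1}=\dots=y\,r_{d,f}\tp c_{f,f}=0 .
\]
Hence $xy\,\delta_d\tp\omega'_f=y^2c_d\tp c_f$ by \eqref{r4} and \eqref{r2}. By symmetry this also equals $xy\,\omega'_d\tp\delta_f$. So our map kills every $\rho_i$, in any two places. By \ref{lm:quad}(2) it kills $z$.

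\textit{It does not vanish in $\Lie^p_R(M)$.} We define four linear forms $\mu_1,\mu_2,\mu_x,\mu_y$ on $\Lie^p_\Z(F)$, one multihomogeneous component at a time. For such a form $\nu$ we write $\nu(g,\mathbf w)$ for $\nu(\xi(g,\mathbf w))$, where $\xi\in\Lie(p)$ is arbitrary and $\mathbf w$ is a list of $p-1$ basis elements of $F$.

Give the weight 0 to the elements of $P$, the weight 1 to the $v'$ and the $c_d$, the weight 2 to the $c_{d,1}$, and the weight 3 to the other generators. For $a=1,2$, the form $\mu_a$ is zero outside total weight $a$. In weight $a$ it is $\mu$ composed with the substitution $v'\mapsto v$, $c_d\mapsto\omega_d$, $c_{d,1}\mapsto\omega_d$, with one exception. On a component containing two letters $c_d,c_f$, we use $c_d\mapsto\delta_d$, $c_f\mapsto\omega_f$ if $d<f$, and put $\mu_2=0$ if $d=f$.

Now put
\[
\gamma_d(\mathbf w)=\mu_1(\delta_d,\mathbf w)-\mu_2(c_d,\mathbf w).
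\]
This vanishes unless $\mathbf w$ has weight 1. It also vanishes if $\mathbf w$ contains a letter $c_f$ with $f\ge d^*$. For $f>d$ this holds by definition. Otherwise $d$ is even and $f$ is $d-1$ or $d$, and \ref{lm:quad}(3) applies. Define $\mu_x(r_{d,1},\mathbf w)=\gamma_d(\mathbf w)$ for $\mathbf w$ of weight 1, and
\[
\mu_y(r_{d,i},c_{f,i},\mathbf v)=\mu_x(r_{d,i+1},c_{f,i},\mathbf v)=\gamma_d(c_f,\mathbf v)\qquad(1\le i\le f<d^*)
\]
for lists $\mathbf v$ of weight 0. These formulas define linear forms, since they amount to substitutions for letters which occur once. On all other components put $\mu_x=\mu_y=0$.

Write any one of the relations \eqref{r1}--\eqref{r5} as $xg_1+yg_2+xyg_3+y^2g_4=0$ with $g_i\in F$. Then for all $\mathbf w$
\begin{gather}
\mu_1(g_2,\mathbf w)=0,\qquad \mu_1(g_1,\mathbf w)+\mu_2(g_2,\mathbf w)=0,\label{eq:c1}\\
\mu_x(g_1,\mathbf w)+\mu_y(g_2,\mathbf w)+\mu_1(g_3,\mathbf w)+\mu_2(g_4,\mathbf w)=0.\label{eq:c2}
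\end{gather}
Indeed, the terms of \eqref{eq:c1} vanish for reasons of weight, except that \eqref{r3} with $i=0$ gives the identity $\mu_1(c_d,\mathbf w)=\mu_2(c_{d,1},\mathbf w)$. Equation \eqref{eq:c2} is immediate for \eqref{r1}, \eqref{r2}, \eqref{r4} and \eqref{r5}. For \eqref{r3} it says that $\mu_x(c_{f,i},\mathbf w)=\mu_y(c_{f,i+1},\mathbf w)$ for $i<f$. Both sides vanish unless $\mathbf w$ consists of some $r_{d,i+1}$ and letters of weight 0. In that case they are the same value of $\gamma_d$ if $f<d^*$, and both are zero if $f\ge d^*$.

The $R/\m^2$-module $\m$ is generated by $x,y$ with the defining relations $x\cdot x=0$ and $y\cdot x=x\cdot y$, as one sees by counting lengths. So there is an $R$-linear map $\Psi:\m\tp_\Z\Lie^p_\Z(F)\to\m/y^2R$ with
\[
\Psi(x\tp g)=\mu_1(g)\,x+\mu_x(g)\,xy,\qquad
\Psi(y\tp g)=\mu_1(g)\,y+\mu_2(g)\,x+\mu_y(g)\,xy .
\]
It satisfies $\Psi(xy\tp g)=\mu_1(g)\,xy$ and $\Psi(y^2\tp g)=\mu_2(g)\,xy$. The relations defining $\Lie^p_R(M)$ lie in the domain of $\Psi$, and $\Psi$ kills them by \eqref{eq:c1} and \eqref{eq:c2}. Finally $\Psi(xy\tp z')=\mu(z)\,xy\ne0$.
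\end{proof}

\begin{prop}\label{pr:three}
Let $(R,\m,k)$ be any local ring of residue characteristic $p$, having a finitely generated ideal which cannot be generated by two elements. Then \eqref{eq:iota} is not injective for some finitely generated module $M$.
\end{prop}

\begin{proof}
There is an ideal $J=(b_0,b_1,b_2)$ with $\dim J/\m J=3$. Let $V$ be the module given by proposition \ref{pr:drozd} for the ring $A=k[x,y]/(x^2,xy^2,y^3)$. Let $F$ be a free $R$-module with $F/\m F=V$ as a vector space. Let $K$ be the kernel of the map
\[
JF\to(J/\m J)\tp_kV\to V,\qquad b_0v_0+b_1v_1+b_2v_2\mapsto v_0+xv_1+yv_2 ,
\]
and put $M=F/K$. Then $JM^{\tp p}$ is the quotient of $(J/\m J)\tp_kV^{\tp_kp}$ which identifies $b_1$ and $b_2$ with $b_0$ times the action of $x$ and of $y$ on any one factor. So $b_0\tp w\mapsto w$ identifies it with $V^{\tp_Ap}$. The substitution $(b_0,b_1,b_2)\mapsto(1,x,y)$ also defines a surjection $J\Lie^p_R(M)\to\Lie^p_A(V)$, compatible with \eqref{eq:iota}. Any lift of a nonzero element of the kernel for $V$ is thus a nonzero element of the kernel for $M$.
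\end{proof}

\section{Proof of theorem \ref{th:main} and consequences}\label{sec:end}

\begin{proof}[Proof of theorem \ref{th:main}]
Clearly (1) implies (2). Suppose that $R_\m$ is wild of residue characteristic $p$. Then proposition \ref{pr:three} applies to $R/\m^2$, or proposition \ref{pr:drozd} applies to a quotient of $R/\m^3$. The tensor powers of a module over such a quotient are the same over $R$. This proves the last assertion of the theorem, and that (2) implies (3).

Assume (3). By proposition \ref{pr:crit} it suffices to prove that $B_n(M,R)=0$ for all $M$. By lemma \ref{lm:formal}(1) and (2) we may assume that $M$ is finitely generated, and that $R$ is local and tame of positive residue characteristic. In the first case of lemma \ref{lm:tame} we may also assume that $R$ is a quotient of a node. We then apply lemma \ref{lm:formal}(4) and theorem \ref{th:node}. In the second case, an element of $M$ not killed by $\m^2$ generates a free submodule, which splits off because $R$ is self-injective. So $M$ is the sum of a free module and an $R/\m^2$-module. Now lemma \ref{lm:formal}(2), (3) and theorem \ref{th:node} apply.
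\end{proof}

We return to the quadratic functors from which we started.

\begin{corol}
Let $R$ be as in theorem \ref{th:main}. The following are equivalent:
\begin{enumerate}
\item the sequence $0\to\Lambda^2_R(M)\to M\tp M\to\Sym^2_R(M)\to0$ is exact for all $M$;
\item for all $M$, the map $\Gamma^2_R(M)\to M\tp M$ is onto the symmetric tensors;
\item $R_\m$ is tame for each maximal ideal $\m$ containing $2$.
\end{enumerate}
\end{corol}

\begin{proof}
The module $B_2(M,R)$ is the quotient of the symmetric tensors by the span of the tensors $a\tp a$. It is thus both the cokernel of the map to the symmetric tensors in (2) and the kernel of $\Lambda^2_R(M)=\Lie^2_R(M)\to M\tp M$. It vanishes at the maximal ideals not containing 2. At the others the preceding proof applies with $p=2$.
\end{proof}

The next result needs no hypothesis of finiteness or perfectness.

\begin{corol}
Let $R$ be a ring over which every Lie algebra embeds in an associative algebra, and let $\mathfrak p$ be a prime ideal of positive residue characteristic. Then every finitely generated ideal of $R_{\mathfrak p}$ is generated by two elements. An integrally closed domain is a PBW ring iff $R_{\mathfrak p}$ is a valuation ring for all such $\mathfrak p$.
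\end{corol}

\begin{proof}
Tensor products of $R_{\mathfrak p}$-modules are the same over $R$ and over $R_{\mathfrak p}$, so the first assertion follows from proposition \ref{pr:three}. Let $R$ be an integrally closed PBW domain, and let $a,b\in R_{\mathfrak p}$ be nonzero. Then one of $a^2,ab,b^2$ is a linear combination of the other two. So $a/b$ is a root of a polynomial with an invertible coefficient. Over an integrally closed local domain this implies that $a/b$ or $b/a$ lies in the domain \cite[Theorem 67]{Ka}. Conversely, a finitely presented module over a valuation ring is a direct sum of cyclic modules, and lemma \ref{lm:formal} and proposition \ref{pr:crit} apply.
\end{proof}

\section*{Perspectives}

Perfectness was used only in lemma \ref{lm:tame}. The one noetherian case which we have not decided is therefore that of a local ring of residue characteristic 2 with $\dim\m/\m^2=2$, for which $Q$ is spanned by $x^2+ay^2$ with $a\notin k^2$. Such a ring becomes wild when $\sqrt a$ is adjoined, but our counterexample is only defined over the larger ring. Beyond integrally closed domains, the description of the PBW rings which are not noetherian also remains open.

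\begin{thebibliography}{99}

\bibitem{BM} L.\ Bartholdi and R.\ Mikhailov, Group and Lie algebra filtrations and homotopy groups of spheres, arXiv:1805.10894.

\bibitem{Br} F.E.\ Browder, On continuity of fixed points under deformations of continuous mappings, \textit{Summa Brasil. Math.} {\bf 4} (1960), 183--191.

\bibitem{Ca} P.\ Cartier, Remarques sur le th\'eor\`eme de Birkhoff--Witt, \textit{Ann. Scuola Norm. Sup. Pisa} (3) {\bf 12} (1958), 1--4.

\bibitem{Co} P.M.\ Cohn, A remark on the Birkhoff--Witt theorem, \textit{J. London Math. Soc.} {\bf 38} (1963), 197--203.

\bibitem{Dr} Yu.A.\ Drozd, Representations of commutative algebras, \textit{Funct. Anal. Appl.} {\bf 6} (1972), 286--288.

\bibitem{GH} H.\ Gaudier and M.\ Hartl, Quadratic maps between modules, arXiv preprint (September 2008).

\bibitem{GP} I.M.\ Gelfand and V.A.\ Ponomarev, Indecomposable representations of the Lorentz group, \textit{Russian Math. Surveys} {\bf 23} (2) (1968), 1--58.

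\bibitem{Hi} P.J.\ Higgins, Baer invariants and the Birkhoff--Witt theorem, \textit{J. Algebra} {\bf 11} (1969), 469--482.

\bibitem{IMP} V.\ Ionin, R.\ Mikhailov and T.\ Petrov, Dimension subrings of Lie rings, arXiv:2610.02042 (2026).

\bibitem{Ka} I.\ Kaplansky, \textit{Commutative rings,} revised edition, University of Chicago Press (1974).

\bibitem{KL} L.\ Klingler and L.S.\ Levy, Representation type of commutative Noetherian rings, I: local wildness, II: local tameness, \textit{Pacific J. Math.} {\bf 200} (2001), 345--386 and 387--483.

\bibitem{Kr} H.\ Krause, Maps between tree and band modules, \textit{J. Algebra} {\bf 137} (1991), 186--194.

\bibitem{La} M.\ Lazard, Sur les alg\`ebres enveloppantes universelles de certaines alg\`ebres de Lie, \textit{Publ. Sci. Univ. Alger S\'er. A} {\bf 1} (1954), 281--294.

\bibitem{Le} L.S.\ Levy, Mixed modules over $\Z G$, $G$ cyclic of prime order, and over related Dedekind pullbacks, \textit{J. Algebra} {\bf 71} (1981), 62--114.

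\bibitem{Lu} C.\ Lundkvist, Counterexamples regarding symmetric tensors and divided powers, \textit{J. Pure Appl. Algebra} {\bf 212} (2008), 2236--2249.

\bibitem{NR} L.A.\ Nazarova and A.V.\ Roiter, Finitely generated modules over a dyad of two local Dedekind rings, and finite groups with an abelian normal divisor of index $p$, \textit{Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 33} (1969), 65--89.

\bibitem{Pa} I.B.S.\ Passi, Polynomial maps on groups, \textit{J. Algebra} {\bf 9} (1968), 121--151.

\bibitem{Sh} A.I.\ Shirshov, On the representation of Lie rings in associative rings, \textit{Uspekhi Mat. Nauk} {\bf 8} (5) (1953), 173--175.

\end{thebibliography}
\end{document}
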